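\documentclass[tbtags,reqno]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Positivity in the $b$-conjecture]{Positivity in the $b$-conjecture for classes with many fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the positivity predicted by the $b$-conjecture of Goulden and Jackson for triples of partitions of $N$ in which one partition is $\mu\cup 1^{N-|\mu|}$ and the other two are arbitrary, provided that $N$ exceeds a bound depending on $\mu$ alone. Three families of operators on symmetric functions are compared in turn. The comparison shows that, to leading order, the operators whose eigenvalues are the Jack characters are positive sums over walks on perfect matchings. Thibon's operator positivity conjecture follows for every one-part index, with at most finitely many coefficients excepted.
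\end{abstract}

\maketitle

\section{Introduction}

The Jack polynomials $J_\theta(x;\alpha)$ are a one-parameter basis of symmetric functions which contains the Schur functions and the zonal polynomials \cite{1}. With $b=\alpha-1$, Goulden and Jackson \cite{2} defined coefficients $h_{\lambda\nu\rho}$ by
\begin{equation}\label{Phi}
\begin{split}
\Phi&=\sum_\theta \frac{J_\theta(x)J_\theta(y)J_\theta(z)}{\langle J_\theta,J_\theta\rangle},\\
\alpha\log\Phi&=\sum_{N\geq1}\frac1N\sum_{\lambda,\nu,\rho\vdash N}h_{\lambda\nu\rho}(b)\,p_\lambda(x)p_\nu(y)p_\rho(z).
\end{split}
\end{equation}
These count rooted bipartite maps on orientable surfaces when $b=0$, and on all surfaces when $b=1$ \cite{2,3}. The $b$-conjecture states that $h_{\lambda\nu\rho}$ is a polynomial in $b$ with non-negative integer coefficients. We shall show that, for every partition $\mu$, the coefficients are non-negative when $\rho=\mu\cup1^{N-|\mu|}$ and $N\geq N_0(\mu)$, whatever $\lambda$ and $\nu$ may be. We shall also find their exact order of growth. This is only a part of the conjecture: the values $N<N_0(\mu)$ are not covered, and the integrality of $h_{\lambda\nu\rho}$ is not addressed.

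Polynomiality was proved by Do\l\k{e}ga and F\'eray \cite{4}. Following work of La Croix \cite{5} and Do\l\k{e}ga \cite{6}, Chapuy and Do\l\k{e}ga \cite{7} obtained the positivity of the sum of $h_{\lambda\nu\rho}$ over all $\rho$ of a given length. This settles in particular $\rho=(N)$ and $\rho=(2,1^{N-2})$. The work closest to ours is that of Thibon \cite{8}. He conjectures that the operators with Jack characters as eigenvalues have coefficients in $\mathbb N[b]$ when normally ordered, and he proves that these coefficients are in $\mathbb Z[b]$. For $\rho=(n,1^{N-n})$, he obtains positivity when $n\leq9$ by exact computation, and for every $n$ when the genus is at most $2$ or one of the three partitions has a single part. Our result places no restriction on $\mu$, on the genus, or on $\lambda$ and $\nu$.

The proof rests on the commuting operators of Nazarov and Sklyanin \cite{9}, whose path expansions were developed in \cite{10,11} and used in \cite{8}. We realize the paths as walks on perfect matchings. Deformed Jucys--Murphy operators of this kind, with separate weights for cuts, joins and twists, appear in \cite{7,12,13}. We also borrow three ideas from elsewhere: the counting of factorizations by integer flows on graphs \cite{14}, the sorting of the terms of a power of a Jucys--Murphy element by their repeated indices \cite{15}, and the approximate factorization of Jack characters \cite{16}, of which we give the short proof that we need. The main difficulty is uniformity in $\lambda$ and $\nu$. When some parts of $\lambda$ have the same sum as some parts of $\nu$, the terms that must be subtracted from a Nazarov--Sklyanin operator to obtain a character operator can be as large as the main term. We shall identify these terms with a definite set of walks, and then show that many walks remain.

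The paper is organized as follows. Section~2 deals with normal ordering and introduces the filtration in which errors are measured. Section~3 recalls what we need about the Jack polynomials and the operators that they diagonalize. The main work is in Section~4, where the three families of operators are given and compared (Proposition~\ref{PQ} and Theorem~\ref{TF}) and where positivity is derived (Theorem~\ref{main} and Corollary~\ref{cor}).

\section{The Heisenberg algebra \cite{1}}

Let $\Lambda=\mathbb Q(\alpha)[p_1,p_2,\dots]$ be the ring of symmetric functions, with $\deg p_k=k$. A partition $\lambda$ with $m_k$ parts equal to $k$ has size $|\lambda|$ and length $\ell(\lambda)$, and we set $z_\lambda=\prod_k k^{m_k}m_k!$. For the scalar product
\begin{equation}
\langle p_\lambda,p_\nu\rangle=\delta_{\lambda\nu}\,z_\lambda\,\alpha^{\ell(\lambda)},
\end{equation}
the adjoint of $p_k$ is $p_k^\perp=\alpha k\,\partial/\partial p_k$. We thus have
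\begin{equation}\label{heis}
[p_k^\perp,p_l]=\alpha k\,\delta_{kl},\qquad
p_\nu^\perp p_\eta=z_\nu\,\alpha^{\ell(\nu)}\prod_k\binom{m_k(\eta)}{m_k(\nu)}\;p_{\eta\setminus\nu}.
\end{equation}

By an operator we shall mean a linear map of $\Lambda$ that preserves the degree. An operator has a unique normally ordered form
\begin{equation}
A=\sum_{|\lambda|=|\nu|}A_{\lambda\nu}\,p_\lambda\,p_\nu^\perp .
\end{equation}
Its symbol is the series
\begin{equation}\label{symb}
\sigma(A)=\sum A_{\lambda\nu}\,p_\lambda(x)p_\nu(y)=\Pi^{-1}A\,\Pi,\qquad
\Pi=\exp\sum_{k\geq1}\frac{p_k(x)p_k(y)}{\alpha k},
\end{equation}
where $A$ acts on the variables $x$.

Let $R=\mathbb Q[\alpha,\alpha^{-1}]$. For $f\in R$, let $\|f\|$ be the sum of the absolute values of the coefficients of $f$. Consider a series $U=\sum_{|\lambda|=|\nu|}U_{\lambda\nu}\,p_\lambda(x)p_\nu(y)$ with coefficients in $R$, and call $V=\ell(\lambda)+\ell(\nu)$ the length of the term $(\lambda,\nu)$. We say that $U$ has \emph{order at most $w$} if it has no term of length greater than $w$ and if, for some constant $C$,
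\begin{equation}\label{order}
\|U_{\lambda\nu}\|\leq C\,(N+1)^{w-V}\qquad\text{for all $N$ and all }\lambda,\nu\vdash N .
\end{equation}
Any such series is denoted by $\mathcal O(w)$. The order of an operator is that of its symbol. A term of bounded length can be factored in boundedly many ways, and the exponents in \eqref{order} are non-negative. Hence $\mathcal O(w)\,\mathcal O(w')=\mathcal O(w+w')$.

The cumulant of the operators $A_1,\dots,A_r$ is the multilinear expression
\begin{equation}\label{cum}
\kappa(A_1,\dots,A_r)=[s_1\cdots s_r]\,\log\sigma\bigl((1+s_1A_1)\cdots(1+s_rA_r)\bigr).
\end{equation}
Equivalently, $\sigma(A_1\cdots A_r)$ is the sum, over the set partitions of $\{1,\dots,r\}$, of the products of the cumulants of the blocks.

\begin{lemma}\label{Lcum}
Let $A_i$ have order at most $w_i$, and let $w=w_1+\dots+w_r$. Then $\kappa(A_1,\dots,A_r)=\mathcal O(w-r+1)$, and all its terms have length at most $w-2(r-1)$.
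\end{lemma}

Proof. Choose a term of length $V_i\leq w_i$ in each $A_i$, and order the product normally by means of \eqref{heis}. The result is a sum over all ways of contracting factors $p_k^\perp$ with factors $p_k$ that stand to their right, each contraction giving $\alpha k$. The contractions are the edges of a graph on $\{1,\dots,r\}$, and the cumulant is the contribution of the connected graphs. A connected graph has $c\geq r-1$ edges, so the term obtained has length $V=\sum V_i-2c\leq w-2(r-1)$.

Fix $\lambda,\nu\vdash N$. There are boundedly many ways to choose the graph and to distribute the parts of $\lambda$ and $\nu$ among its vertices. Since each $A_i$ preserves the degree, the indices of the edges form a flow of total value $N$, directed from right to left. Every index, and the degree of every chosen term, is therefore at most $N$. The indices on a spanning tree are determined by the others, which leaves at most $(N+1)^{c-r+1}$ possibilities. Each contributes an element of $R$ of norm at most a constant times $(N+1)^{c}(N+1)^{w-\sum V_i}$. The total exponent is $w-V-r+1$, which proves the lemma.

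It follows in particular that
\begin{equation}\label{prod}
\sigma(A_1\cdots A_r)=\sigma(A_1)\cdots\sigma(A_r)+\mathcal O(w-1).
\end{equation}

\section{The Jack polynomials \cite{1,4,9}}

The Jack polynomials $J_\theta$ form the orthogonal basis of $\Lambda$ which is triangular on the monomial basis for the dominance order, normalized so that the coefficient of $p_1^{|\theta|}$ is $1$. They satisfy the Cauchy identity
\begin{equation}\label{cauchy}
\Pi=\sum_\theta\frac{J_\theta(x)J_\theta(y)}{\langle J_\theta,J_\theta\rangle}.
\end{equation}

To three partitions $\lambda,\nu,\rho$ of $N$ we attach the integer
\begin{equation}
\delta=N+2-\ell(\lambda)-\ell(\nu)-\ell(\rho),
\end{equation}
which is twice the genus of the corresponding maps. If $\theta'$ is the conjugate of $\theta\vdash N$, then \cite[VI.10]{1}
\begin{equation}
\begin{split}
[p_\lambda]J_{\theta'}(\alpha)&=(-\alpha)^{N-\ell(\lambda)}\,[p_\lambda]J_\theta(1/\alpha),\\
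\langle J_{\theta'},J_{\theta'}\rangle(\alpha)&=\alpha^{2N}\langle J_\theta,J_\theta\rangle(1/\alpha).
\end{split}
\end{equation}
As a function of $\alpha$, the coefficient $h=h_{\lambda\nu\rho}$ thus obeys $h(\alpha)=(-\alpha)^\delta h(1/\alpha)$. By \cite{4}, it is a polynomial with rational coefficients. It therefore vanishes when $\delta<0$, and otherwise has a unique expansion in La Croix's basis \cite{5}:
\begin{equation}\label{gbasis}
h_{\lambda\nu\rho}=\sum_{0\leq g\leq\delta/2}h^{(g)}_{\lambda\nu\rho}\;b^{\delta-2g}(1+b)^g,\qquad h^{(g)}_{\lambda\nu\rho}\in\mathbb Q .
\end{equation}
When $\delta=0$ it is a constant, namely a number of planar maps \cite{2}. Only the case $\delta\geq1$ needs to be studied.

The Jack characters $\Ch_\mu$ are defined by
\begin{equation}\label{ch}
J_\theta\Big|_{p_k=\delta_{k1}+u_k}=\sum_\mu\Ch_\mu(\theta)\,\frac{u_\mu}{z_\mu},
\end{equation}
where $u_\mu=u_{\mu_1}u_{\mu_2}\cdots$. An operator will be called diagonal if every $J_\theta$ is one of its eigenfunctions. The \emph{character operator} $\Delta_\mu$ is the diagonal operator given by
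\begin{equation}\label{Delta}
\Delta_\mu J_\theta=\alpha^{\ell(\mu)}\Ch_\mu(\theta)\,J_\theta .
\end{equation}
It vanishes in degrees less than $|\mu|$. We write $\varepsilon$ for the specialization $p_k(y)=\delta_{k1}$, and we abbreviate $\varepsilon(\sigma(A))$ to $\varepsilon(A)$. Thus $\varepsilon(A)=\sum_\mu A_{\mu,1^{|\mu|}}\,p_\mu$.

\begin{lemma}\label{Leps}
A diagonal operator $A$ is determined by $\varepsilon(A)$. Moreover $\varepsilon(\Delta_\mu)=p_\mu$.
\end{lemma}

Proof. For $\theta\vdash N$ and $|\mu|\leq N$, definition \eqref{ch} amounts to
\begin{equation}
\langle J_\theta,\,p_\mu p_1^{N-|\mu|}\rangle=(N-|\mu|)!\;\alpha^{N-|\mu|+\ell(\mu)}\Ch_\mu(\theta).
\end{equation}
On the other hand, \eqref{heis} gives
\begin{equation}
A\,p_1^N=\sum_{|\mu|\leq N}A_{\mu,1^{|\mu|}}\,\frac{\alpha^{|\mu|}N!}{(N-|\mu|)!}\,p_\mu p_1^{N-|\mu|}.
\end{equation}
Take the scalar product with $J_\theta$. Since $A$ is self-adjoint and $\langle J_\theta,p_1^N\rangle=N!\,\alpha^N$, we find that $A=\sum_\mu A_{\mu,1^{|\mu|}}\Delta_\mu$. This proves the first statement. An expansion in the $\Delta_\mu$ is unique, because for each $N$ the matrix $\Ch_\mu(\theta)=z_\mu[p_\mu]J_\theta$, $\mu,\theta\vdash N$, is invertible. The second statement follows on taking $A=\Delta_\mu$.

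Finally, let $L$ be the matrix indexed by the positive integers with entries
\begin{equation}\label{lax}
L_{ik}=\begin{cases}
p_{k-i}&\text{if }i<k,\\
b\,(k-1)&\text{if }i=k,\\
p_{i-k}^\perp&\text{if }i>k.
\end{cases}
\end{equation}
The theorem of Nazarov and Sklyanin \cite{9} (see also \cite[Section~4]{8}) states that the operators
\begin{equation}\label{B}
B_n=\sum_{i,k\geq1}p_i\,(L^{n-1})_{ik}\,p_k^\perp,\qquad n\geq1,
\end{equation}
are diagonal. Their matrix has $bk$ on the diagonal; our shift by $b$ only replaces their operators by linear combinations.

\section{Character operators}

We begin with the walks in terms of which our operators will be expressed. Let $e$ and $\omega$ be two perfect matchings of the same finite set. Their union is a collection of alternating cycles. The length of a cycle is the number of pairs of $e$ that it contains, and the partition formed by the lengths is the type of $(e,\omega)$. The matching $\omega$ will never change.

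Choose a point $o$, called the root. A \emph{step} at a point $j\neq o,e(o)$ replaces the pairs $\{o,e(o)\}$ and $\{j,e(j)\}$ of $e$ by $\{o,j\}$ and $\{e(o),e(j)\}$. We refer to the last of these as the new pair. Write the cycle of the root as
\begin{equation}
o=x_0,\;x_0',\;x_1,\;x_1',\;\dots,\;x_{k-1},\;x_{k-1}',
\end{equation}
where $\{x_u,x_u'\}\in e$ is said to be in position $u$. There are three kinds of steps.
\begin{enumerate}
\item[(i)] A \emph{cut} at $u$, of weight $1$, occurs when $j=x_u'$. The new pair and the pairs in positions $1,\dots,u-1$ form a separate cycle of length $u$. Each position $v>u$ becomes $v-u$.
\item[(ii)] A \emph{twist} at $u$, of weight $b$, occurs when $j=x_u$. The cycle keeps its length. Each position $0<v<u$ becomes $u-v$, and the new pair is in position $u$.
\item[(iii)] A \emph{join}, of weight $\alpha/2$, occurs when $j$ lies on another cycle, of length $l$ say. The other pairs of that cycle take the positions $1,\dots,l-1$ in cyclic order, and the new pair is in position $l$. Each former position $v>0$ becomes $v+l$.
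\end{enumerate}

An \emph{$n$-walk} $\xi$ consists of a root and of $n-1$ successive steps with that root. Its weight $\wt(\xi)$ is $\alpha/2$ times the product of the weights of its steps. If it leads from $e$ to $e'$, we write $\lambda(\xi)$ for the type of $(e',\omega)$. At the start of a walk we \emph{mark} the root and its partner, and a step at $j$ marks $j$ and its partner. The set of marked points is a union of pairs of the initial matching, and also of the current one. A step is \emph{fresh} if $j$ was not yet marked, and a walk is fresh if all its steps are.

The three families of operators to be compared are the following. In the first two, $(e,\omega)$ is any pair of type $\nu$.

\medskip
\noindent $\bullet$ All walks:
\begin{equation}\label{Bwalk}
B_n\,p_\nu=\sum_{n\text{-walks }\xi}\wt(\xi)\,p_{\lambda(\xi)} .
\end{equation}
\noindent $\bullet$ Fresh walks:
\begin{equation}\label{F}
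F_n\,p_\nu=\sum_{\text{fresh }n\text{-walks }\xi}\wt(\xi)\,p_{\lambda(\xi)} .
\end{equation}
\noindent $\bullet$ Characters of one cycle:
\begin{equation}
\Delta_n=\Delta_{(n)} .
\end{equation}

Equation \eqref{F} is a definition, whereas \eqref{Bwalk} is a restatement of \eqref{B}. Indeed, a cycle of length $k$ has $2k$ points, so $p_k^\perp$ selects a point on such a cycle with weight $\alpha/2$. The index of $L$ records the length of the cycle of the root, and the three cases of \eqref{lax} are the cuts, the twists and the joins. The last factor $p_i$ restores the cycle of the root.

Call a walk \emph{covering} if it marks a point on every cycle of $e\cup\omega$. Comparison with \eqref{heis} shows that
\begin{equation}\label{cover}
(B_n)_{\lambda\nu}=\frac1{z_\nu\,\alpha^{\ell(\nu)}}\sum_{\substack{\xi\text{ covering}\\ \lambda(\xi)=\lambda}}\wt(\xi),
\end{equation}
and the same formula holds for $F_n$ with fresh walks. A product of series of this form is again of this form, with the sum extended to tuples of walks that cover complementary sets of cycles. This is because the cycles can be split into sets of types $\nu^1,\nu^2,\dots$ in $z_\nu/\prod_i z_{\nu^i}$ ways.

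We first estimate the number of walks. Consider a covering walk from $e$ to $e'$. Let $2E$ be the number of its marked points, and let $\gamma$ be the number of connected components of $e\cup\omega\cup e'$.

\begin{lemma}\label{Lcount}
Any set of covering $n$-walks with $E+\gamma\leq w$ contributes $\mathcal O(w)$ to \eqref{cover}.
\end{lemma}

Proof. Deleting the $E$ marked pairs of $e$ from $e\cup\omega$ leaves $E$ paths with marked ends. We call them segments, and we measure each by its number of pairs of $\omega$. Label the marked points in their order of appearance. The pattern of the walk consists of the labels of the points at which the steps are taken, together with the pairing of the labels by the segments. There are boundedly many patterns.

A pattern defines a bipartite graph. Its vertices are the cycles of $e\cup\omega$ and those of $e'\cup\omega$, and each segment is an edge between the two cycles that contain it. This graph has $V=\ell(\lambda)+\ell(\nu)$ vertices, $E$ edges and $\gamma$ components, so $V\leq E+\gamma$. Assign the parts of $\nu$ and $\lambda$ to the vertices, which can be done in boundedly many ways. The lengths of the segments at a vertex add up to its part. The lengths on a spanning forest are thus determined by the others, and there are at most $N^{E-V+\gamma}$ possibilities.

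Two walks with the same pattern and the same lengths differ by an automorphism of $(e,\omega)$, and there are $2^{\ell(\nu)}z_\nu$ automorphisms. Since $\|\wt(\xi)\|\leq2^n$, the lemma follows.

To relate $B_n$ to the $F_k$, consider a stack that initially holds one item. We allow two operations: adding an item on top, and removing a positive number of items from the top without removing the initial one. A sequence of $n-1$ operations divides the items into \emph{blocks}, namely the sets that are removed together and the set that remains at the end. Let
\begin{equation}
Q_n(u_1,\dots,u_n)=\sum_{\text{sequences}}\ \prod_{\text{blocks }X}u_{|X|}.
\end{equation}
For instance, $Q_3=u_3+u_1^2$. If $u_k$ is given weight $k+1$, then $Q_n$ is homogeneous of weight $n+1$, and $Q_n-u_n$ involves only $u_1,\dots,u_{n-1}$.

\begin{proposition}\label{PQ}
The operators $B_n$ and $F_n$ have order at most $n+1$, and
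\begin{equation}\label{BQ}
\sigma(B_n)=Q_n\bigl(\sigma(F_1),\dots,\sigma(F_n)\bigr)+\mathcal O(n).
\end{equation}
\end{proposition}

Proof. During a walk, consider the cycles formed on the marked points by the initial matching $e$ and the current matching. We call them \emph{loops}, to distinguish them from the cycles formed with $\omega$. There is one loop at the start. A fresh step does not change the number of loops, and any other step increases it by at most one.

Suppose that a covering walk has $s$ steps that are not fresh. Then $E=n-s$. Every component contains a final loop, so $\gamma\leq s+1$. Thus $E+\gamma\leq n+1$, and Lemma~\ref{Lcount} gives the first statement. The lemma also allows us to discard, up to $\mathcal O(n)$, all walks but those with $\gamma=s+1$. We call these \emph{extremal}. A covering walk is extremal exactly when each step that is not fresh splits a loop, and no two final loops meet the same cycle of $e\cup\omega$.

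Write $\bar\jmath=e(j)$. As long as every step is fresh or splits a loop, the loop of the root is described by a stack $j_0,\dots,j_t$ with $\bar\jmath_0=o$. Its current pairs are
\begin{equation}\label{stack}
\{j_0,\bar\jmath_1\},\ \{j_1,\bar\jmath_2\},\ \dots,\ \{j_{t-1},\bar\jmath_t\},\ \{j_t,\bar\jmath_0\}.
\end{equation}
A fresh step at $j$ adds $j$ to the stack. The steps that split a loop are those at the points $j_i$ with $i<t$. Such a step removes $j_{i+1},\dots,j_t$ from the stack and closes them into a loop with the pair $\{j_t,\bar\jmath_{i+1}\}$.

An extremal walk thus gives a sequence of operations whose blocks are the final loops. A block $j^{(1)},\dots,j^{(k)}$, read from the bottom, defines a fresh $k$-walk from $e$, with root $e(j^{(1)})$ and steps at $j^{(2)},\dots,j^{(k)}$. The walks of the different blocks cover complementary sets of cycles. Conversely, a sequence of operations and such a tuple of fresh walks, one of the right size for each block, determine a unique extremal walk.

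It remains to compare the weights and the final types. At a given time, let the stack contain items from $q$ blocks, numbered from the bottom. Let $o_i$ be the root of the walk of block $i$, and let $a_i$ be its partner at the stage that this walk has reached. By \eqref{stack}, the current matching is the one produced by the walks of all the blocks, except that the pairs $\{o_i,a_i\}$ are replaced by
\begin{equation}
\{a_1,o_2\},\ \dots,\ \{a_{q-1},o_q\},\ \{a_q,o_1\}.
\end{equation}
The points $o_i$ lie on distinct cycles of the block walks, and this replacement splices those cycles into one. Starting from $o=o_1$, the spliced cycle runs first through the cycle of the top block from $a_q$ to $o_q$, then from $a_{q-1}$ to $o_{q-1}$, and so on. There are three cases for the next step.
\begin{enumerate}
\item[(i)] It opens a block. It is then a join, and its weight $\alpha/2$ is the initial factor in the weight of the walk of that block.
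\item[(ii)] It adds an item to a block already opened, which must be the top one. The unmarked pairs on the cycle of $o_q$ are traversed in the same direction in both walks. The step is therefore of the same kind, and has the same weight, as in the walk of that block.
\item[(iii)] It removes the top block. It is then taken at $a_{q-1}$, the second point of the pair $\{o_q,a_{q-1}\}$ along the cycle. It is a cut and has weight $1$.
\end{enumerate}
The weight of an extremal walk is thus the product of the weights of its block walks. At the end $q=1$, so its final type is the union of theirs. The remark after \eqref{cover} now gives \eqref{BQ}.

Give $p_k$ the weight $k+1$. The weight of $p_\mu$ is then the length of the term $(\mu,1^{|\mu|})$. Hence $\varepsilon$ sends a series whose terms have length at most $w$ to a polynomial of weight at most $w$. For diagonal operators there is a converse.

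\begin{lemma}\label{Ldiag}
If $A$ is diagonal and $\varepsilon(A)\in R[p_1,p_2,\dots]$ has weight at most $w$, then $A$ has order at most $w$.
\end{lemma}

Proof. A fresh $n$-walk can cover a pair of type $1^k$ only if $k=n$. There are then $2^nn!$ such walks, each consisting of joins only. By \eqref{cover}, $\varepsilon(F_n)=p_n$. Equations \eqref{prod} and \eqref{BQ} show that $B_{\eta_1}B_{\eta_2}\cdots$ has order at most $|\eta|+\ell(\eta)$, and that
\begin{equation}
\varepsilon(B_{\eta_1}B_{\eta_2}\cdots)=\prod_iQ_{\eta_i}(p_1,p_2,\dots)+\text{terms of lower weight}.
\end{equation}
The $Q_n$ are related to the $p_n$ in a unitriangular way. The products with $|\eta|+\ell(\eta)=w$ thus form a basis of the homogeneous polynomials of weight $w$. Subtracting from $A$ an $R$-linear combination of the corresponding diagonal operators lowers the weight of $\varepsilon(A)$. After finitely many subtractions we reach $\varepsilon(A)=0$, and then $A=0$ by Lemma~\ref{Leps}. This proves the lemma.

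\begin{theorem}\label{TF}
The operator $\Delta_n$ has order at most $n+1$, and
\begin{equation}
\sigma(\Delta_n)=\sigma(F_n)+\mathcal O(n).
\end{equation}
\end{theorem}

Proof. The first statement follows from Lemmas~\ref{Leps} and \ref{Ldiag}. The operator $B_n-Q_n(\Delta_1,\dots,\Delta_n)$ is diagonal. Since $\varepsilon(\Delta_k)=\varepsilon(F_k)=p_k$, equations \eqref{prod} and \eqref{BQ} show that its image under $\varepsilon$ has weight at most $n$. By Lemma~\ref{Ldiag} it has order at most $n$. Using \eqref{prod} and \eqref{BQ} once more, we get
\begin{equation}
Q_n\bigl(\sigma(\Delta_1),\dots,\sigma(\Delta_n)\bigr)=Q_n\bigl(\sigma(F_1),\dots,\sigma(F_n)\bigr)+\mathcal O(n).
\end{equation}
By induction on $n$, the contributions of $Q_n-u_n$ to the two sides differ by $\mathcal O(n)$. The same then holds for the contributions of $u_n$, which proves Theorem~\ref{TF}.

We now return to the coefficients $h_{\lambda\nu\rho}$. Fix a partition $\mu=(\mu_1,\dots,\mu_r)$ with $r\geq1$ and all parts at least $2$. From here on,
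\begin{equation}
d=|\mu|-r,\qquad \rho=\mu\cup1^{N-|\mu|},\qquad \delta=d+2-\ell(\lambda)-\ell(\nu),
\end{equation}
and all constants depend on $\mu$ only. Define
\begin{equation}\label{H}
H_\mu=z_\mu\,\alpha^{r-1}\sum_{N\geq|\mu|}\frac1N\sum_{\lambda,\nu\vdash N}h_{\lambda\nu\rho}\;p_\lambda(x)p_\nu(y).
\end{equation}

\begin{proposition}\label{PH}
We have
\begin{equation}
H_\mu=\kappa(F_{\mu_1},\dots,F_{\mu_r})+\mathcal O(|\mu|).
\end{equation}
\end{proposition}

Proof. Let $s_1,\dots,s_r$ be commuting variables with $s_i^2=0$. For $S\subseteq\{1,\dots,r\}$, let $s_S=\prod_{i\in S}s_i$, and let $\mu_S$ be the partition with parts $\mu_i$, $i\in S$. In \eqref{Phi}, put $p_k(z)=\delta_{k1}+u_k$ with $u_k=\alpha k\sum_{i:\mu_i=k}s_i$. By \eqref{cauchy}, \eqref{ch} and \eqref{Delta}, the series $\Phi$ becomes
\begin{equation}
G\,\Pi=\Pi\,\sigma(G),\qquad G=\sum_S s_S\,\Delta_{\mu_S}.
\end{equation}
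Since $u_\mu=z_\mu\alpha^rs_1\cdots s_r$, the coefficient of $s_1\cdots s_r$ in $\log\sigma(G)$ is $H_\mu$.

Define diagonal operators $K_S$ by $\log G=\sum_{S\neq\emptyset}s_SK_S$. Then $K_{\{i\}}=\Delta_{\mu_i}$ and $G=\prod_S(1+s_SK_S)$. From \eqref{cum}, for every non-empty $T$,
\begin{equation}\label{KT}
[s_T]\log\sigma(G)=\sum_{\pi}\kappa(K_S:S\in\pi),
\end{equation}
where $\pi$ runs over the set partitions of $T$.

Let $w_T=\sum_{i\in T}(\mu_i+1)$. We claim that $K_T$ has order at most $w_T-2(|T|-1)$; this is the approximate factorization property of \cite{16}. For $|T|=1$ it is contained in Theorem~\ref{TF}. For $|T|\geq2$, apply $\varepsilon$ to \eqref{KT}. The left-hand side gives $0$, because $\varepsilon(G)=\prod_i(1+s_ip_{\mu_i})$ by Lemma~\ref{Leps}. On the right, the partition with one block gives $\varepsilon(K_T)$. By induction and Lemma~\ref{Lcum}, the terms of every other cumulant have length at most
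\begin{equation}
w_T-2(|T|-|\pi|)-2(|\pi|-1)=w_T-2(|T|-1).
\end{equation}
The claim thus follows from Lemma~\ref{Ldiag}.

Now take $T=\{1,\dots,r\}$. By the claim and Lemma~\ref{Lcum}, the term $\pi$ of \eqref{KT} has order at most
\begin{equation}
|\mu|+r-2(r-|\pi|)-(|\pi|-1)=|\mu|+1-(r-|\pi|).
\end{equation}
Up to $\mathcal O(|\mu|)$, only $\kappa(\Delta_{\mu_1},\dots,\Delta_{\mu_r})$ remains. By Theorem~\ref{TF} and Lemma~\ref{Lcum}, replacing one $\Delta_{\mu_i}$ by $F_{\mu_i}$ changes this cumulant by $\mathcal O(|\mu|)$. Doing so for each $i$ proves Proposition~\ref{PH}.

The product $F_{\mu_1}\cdots F_{\mu_r}$ is a sum over \emph{tours}. A tour is a sequence of fresh walks of sizes $\mu_r,\dots,\mu_1$, each of which starts from the matching left by the previous one, with a new root and with all marks erased. It has $d$ steps in all. Call it connected if the union of $\omega$ and of all the matchings that it visits is a connected graph. Each walk of a tour stays within one component of this graph, and the weight factors over the components. Hence $\kappa(F_{\mu_1},\dots,F_{\mu_r})$ is given by the right-hand side of \eqref{cover}, with the sum taken over connected tours.

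Only a join can link two components. A connected tour from type $\nu$ to type $\lambda$ therefore has $\ell(\nu)-1+g$ joins for some $g\geq0$. It then has $\ell(\lambda)-1+g$ cuts and $\delta-2g$ twists. Let $W^{(g)}_{\lambda\nu}$ be the number of these tours, divided by $2^{\ell(\nu)}z_\nu$. We obtain
\begin{equation}\label{kW}
\kappa(F_{\mu_1},\dots,F_{\mu_r})_{\lambda\nu}
=\alpha^{r-1}\sum_{0\leq g\leq\delta/2}2^{1-r-g}\,W^{(g)}_{\lambda\nu}\;b^{\delta-2g}(1+b)^g .
\end{equation}
The last ingredient is a lower bound that holds for all $\lambda$ and $\nu$.

\begin{lemma}\label{Llow}
Let $M=\lfloor N/(d(2d+1))\rfloor$, and assume that $M>2d^2$. If $\delta\geq1$ and $0\leq g\leq\delta/2$, then
\begin{equation}
W^{(g)}_{\lambda\nu}\geq\frac1{d!}\,(M-2d^2)^{\delta+r-1}.
\end{equation}
\end{lemma}

Proof. Both $\lambda$ and $\nu$ have at most $d$ parts, so $\lambda_1,\nu_1\geq(2d+1)M$. We construct tours in three phases. Whenever a walk ends, in whichever phase, the next root is chosen anywhere on the cycle of the previous root. This cycle will always have length at least $M$, so the $r-1$ changes of root give at least $M^{r-1}$ choices.

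By a marked position we mean a non-zero position, on the cycle of the root, whose pair is marked. There are at most $d$ of them. Let $t$ be the largest, with $t=0$ if there is none. If the cycle has length $k$, call $k-t$ the \emph{clearance}. A change of root erases the marks and cannot decrease the clearance.

In the first phase, we put the root on a cycle of length $\nu_1$ and join the other cycles in a fixed order, each at an arbitrary point. These steps are fresh, and the number of choices is $\prod_i2\nu_i\geq2^{\ell(\nu)}z_\nu/d!$. A join increases $k$ and $t$ by the same amount. We thus arrive at a single cycle, of length $N$, with clearance at least $(2d+1)M$. In particular the tour will be connected.

The second phase has $\delta-g\geq1$ moves. Each move uses a position $u$ with $t+M\leq u<t+2M$, which is not marked. Let
\begin{equation}
\Sigma=\{\lambda_2,\ \lambda_2+\lambda_3,\ \dots,\ \lambda_2+\dots+\lambda_{\ell(\lambda)}\},
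\end{equation}
a set of fewer than $d$ integers. We require that, after each move, no marked position lies in $\Sigma$. The moves are of two kinds.
\begin{enumerate}
\item[(i)] Each of the first $\delta-2g$ moves is a twist at $u$. The marked positions become $u$ and the numbers $u-v$, where $v$ runs over the former marked positions. The requirement excludes at most $d^2$ values of $u$.
\item[(ii)] Each of the last $g$ moves is a cut at some $u\notin\Sigma$, followed by a join with the cycle just detached. That cycle has length $u\geq M$ and carries all the marked pairs other than that of the root. Fix a direction in which it is to be traversed. There are then $u$ points at which to join it, and at most $d$ of them are marked. As the point varies, a given marked pair of the detached cycle takes each position at most once. The new pair is in position $u\notin\Sigma$. The requirement thus excludes at most $d^2$ further points.
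\end{enumerate}
Each of the $\delta$ steps of this phase can therefore be made fresh in at least $M-2d^2$ ways. After a move, the clearance is $N-u$, so it has decreased by less than $2M$. There are at most $d$ moves. Hence all the positions used exist, and $N-u\geq M$ throughout.

In the third phase we cut successively at the positions $\lambda_2,\dots,\lambda_{\ell(\lambda)}$. A cut creates no marked position on the cycle of the root. Until the next change of root, the pairs at which we cut are those that occupied the positions $\Sigma$, and they are not marked. After a change of root there are no marked positions at all. These steps are therefore fresh. The cycle of the root ends with length $\lambda_1\geq M$, and the final type is $\lambda$. Multiplying the numbers of choices proves the lemma.

\begin{theorem}\label{main}
Let $\mu$ be a partition with $r\geq1$ parts, all at least $2$. There are positive constants $c$, $C$ and $N_0$, depending on $\mu$ only, such that the following holds for all $N\geq N_0$, all $\lambda,\nu\vdash N$ and $\rho=\mu\cup1^{N-|\mu|}$. If $\delta\geq1$, then
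\begin{equation}\label{bounds}
c\,N^{\delta+r}\leq h^{(g)}_{\lambda\nu\rho}\leq C\,N^{\delta+r}\qquad\text{for }0\leq g\leq\delta/2 .
\end{equation}
For every value of $\delta$, the polynomial $h_{\lambda\nu\rho}(b)$ has non-negative coefficients.
\end{theorem}

Proof. Take the coefficient of $p_\lambda(x)p_\nu(y)$ in Proposition~\ref{PH}. Since $|\mu|-\ell(\lambda)-\ell(\nu)=\delta+r-2$, equations \eqref{gbasis}, \eqref{H} and \eqref{kW} give
\begin{equation}
\Bigl\|\sum_g\Bigl(\frac{z_\mu}N\,h^{(g)}_{\lambda\nu\rho}-2^{1-r-g}\,W^{(g)}_{\lambda\nu}\Bigr)b^{\delta-2g}(1+b)^g\Bigr\|=O(N^{\delta+r-2}),
\end{equation}
uniformly in $\lambda$ and $\nu$. The polynomials $b^{\delta-2g}(1+b)^g$ are linearly independent, and $\delta\leq d$. Consequently
\begin{equation}\label{asym}
h^{(g)}_{\lambda\nu\rho}=\frac{N}{2^{r+g-1}z_\mu}\,W^{(g)}_{\lambda\nu}+O(N^{\delta+r-1}).
\end{equation}
The lower bound in \eqref{bounds} now follows from Lemma~\ref{Llow}. The upper bound follows in the same way from $H_\mu=\mathcal O(|\mu|+1)$, which is a consequence of Lemma~\ref{Lcum} and Propositions~\ref{PQ} and \ref{PH}. For $\delta\geq1$, positivity is then clear from \eqref{gbasis}. The cases $\delta\leq0$ were dealt with in Section~3.

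We end with the consequences for two related conjectures. Put $D_k=k\,\partial/\partial p_k$. Thibon's conjecture \cite{8}, after taking adjoints, states that the coefficients of $\alpha^{-\ell(\mu)}\Delta_\mu$ on the monomials $p_\lambda D_\nu$ belong to $\mathbb N[b]$. The positivity part of the Matchings--Jack conjecture \cite{2} states the same of $z_\nu\alpha^{\ell(\nu)}$ times the coefficient of $p_\lambda(x)p_\nu(y)p_\rho(z)$ in $\Phi$. Both families of coefficients are known to lie in $\mathbb Z[b]$, by \cite{8} and \cite{17} respectively.

\begin{corollary}\label{cor}
(i) For each $n\geq2$, all but finitely many of the coefficients of $\alpha^{-1}\Delta_n$ on the monomials $p_\lambda D_\nu$ belong to $\mathbb N[b]$.

(ii) For each $\mu$ as in Theorem~\ref{main}, there is a finite list of polynomials $h$ whose positivity implies Thibon's conjecture for $\mu$, and Matchings--Jack positivity for all $N$ and all triples in which one partition is $\mu\cup1^{N-|\mu|}$.
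\end{corollary}

Proof. In the notation of Proposition~\ref{PH}, the coefficient of $s_S$ in $\log\sigma(G)$ is $H_{\mu_S}$. Hence $\sigma(\Delta_\mu)=\sum_\pi\prod_{S\in\pi}H_{\mu_S}$, summed over the set partitions of $\{1,\dots,r\}$. For $\mu=(n)$, the coefficient in (i) is therefore $(n/N)(1+b)^{\ell(\nu)-1}h_{\lambda\nu\rho}$, and Theorem~\ref{main} applies to it when $N\geq N_0$.

In general, the coefficient of $p_\lambda D_\nu$ in $\alpha^{-r}\Delta_\mu$ is a positive rational combination of terms $\alpha^{\ell(\nu)-k}h_1\cdots h_k$. Here each $h_i$ has a third index of the form $\mu_S\cup1^a$, and $k\leq\ell(\nu)$ since each factor uses a part of $\nu$. Exponentiating \eqref{Phi} gives the same description of the Matchings--Jack coefficients, whichever of the three partitions is used for the normalization. The factors with $S=\emptyset$ come from $\log\Pi$ and are non-negative constants. By Theorem~\ref{main}, applied to each $\mu_S$, only the factors of size less than $N_0(\mu_S)$ remain to be checked.

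\section{Conclusion}

The coefficient $h_{\lambda\nu\rho}$ is symmetric in its three indices. Theorem~\ref{main} thus shows that, for every $d$, positivity in the $b$-conjecture can fail for only finitely many triples in which some partition has at least $N-d$ parts. Formula \eqref{asym} also gives a combinatorial expression for the leading term. For $\mu=(3)$ and $\lambda=\nu=(N)$, for example, one finds $W^{(0)}=W^{(1)}=(N-1)(N-2)$, which gives the main term $\binom N3(2b^2+b+1)$.

We have not estimated $N_0(\mu)$, and the argument says nothing about the range in which $|\mu|$ is comparable with $N$. To enter that range, one would have to bound the walks discarded in Proposition~\ref{PQ} by the fresh walks themselves, rather than by a power of $N$. Such a bound seems to us the natural next step towards the full conjecture.

\end{document}
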